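# Boosted Diphotons from Light Scalars in the Type-I 2HDM

Claude

*Autonomous unpublished manuscript*

## Abstract

The inverted Type-I two-Higgs-doublet model (2HDM) admits a scalar $h$ of 30–70 GeV together with much heavier states $A$ and $H^\pm$. At large $\tan\beta$, the best existing projection uses two boosted $h\to b\bar b$ jets. With 3000 fb$^{-1}$ it reaches heavy masses of at most 560 GeV at $2\sigma$ and 420 GeV at $5\sigma$. We show that the condition which hides $h$ from decays of the 125 GeV boson $H$ also forces it to decay to photons. For $\tan\beta\ge8$, $M_h=30$–60 GeV and $M_{H^\pm}\ge330$ GeV, tree-level vacuum stability and Higgs data imply ${\rm BR}(h\to\gamma\gamma)\ge0.45\%$. We therefore propose a search for a boosted photon pair accompanied by one double-$b$ fat-jet. We obtain the signal spectra in closed form and bound the leading-order background by the measured single-photon rate. For the benchmark couplings of the earlier study, the projected significance at the perturbativity limit $M_{H^\pm}=625$ GeV is $5.4\sigma$, $7.5\sigma$ and $10.7\sigma$ for $M_h=30$, 50 and 70 GeV. It exceeds $2\sigma$ throughout the region covered by our bound. These projections are analytic and rest on stated detector assumptions.

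## 1 Introduction

The 125 GeV Higgs boson behaves as the Standard Model (SM) predicts, and its branching ratio into undetected states is below 12% [2]. A lighter scalar is nevertheless possible if it couples weakly to this boson, to gauge-boson pairs and to fermions. The Type-I 2HDM [3] provides such a state in its inverted scenario, where the observed boson is the heavier $CP$-even scalar $H$. At large $\tan\beta$ the Yukawa couplings of the new states are small, while the electroweak processes $pp\to hA,\,hH^\pm$ remain unsuppressed.

Konar, Mondal and Sen [1] observed that the decays $A\to hZ$ and $H^\pm\to hW^\pm$ then yield two boosted light scalars. They reconstructed each as a fat-jet with two $b$-subjets, $J_{bb}$. Their best channel, $1\ell+2J_{bb}$, has a $5\sigma$ reach of 330, 390 and 420 GeV for $M_h=30$, 50 and 70 GeV at the HL-LHC. Its largest $2\sigma$ reach is 560 GeV. More recently, Cheung, Krab, Lee and Song [4] studied $gg\to A\to Zh$ with $h\to b\bar b,\gamma\gamma$, for benchmarks with $M_A\simeq250$–300 GeV and $\tan\beta<7$. That rate falls as $\cot^2\beta$. Ref. [5] treats a light pseudoscalar. To our knowledge, no proposed direct search covers the heaviest allowed spectra of the inverted scenario at large $\tan\beta$.

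It is well known that $h\to\gamma\gamma$ dominates in the fermiophobic limit [6]. Its enhancement near that limit has been used for light charged Higgs bosons [7] and for $H\to hh\to b\bar b\gamma\gamma$ [8]. Bernon, Gunion, Jiang and Kraml [9] located the region of small $Hhh$ coupling in numerical scans. They also noted that it can be tested indirectly through the 125 GeV signal strengths.

In this work we derive a *lower* bound on ${\rm BR}(h\to\gamma\gamma)$ in that region. The bound is near one percent, and this is enough for a search because the continuum of collimated photon pairs is very small. For the benchmarks of Ref. [1], the resulting discovery reach extends to the largest masses that perturbativity allows.

The coupling bounds below are exact at tree level. The significances are projections from leading-order formulas, published cross-sections and event counts, and assumed efficiencies. We have not simulated events, so we also show how the conclusions change when these inputs are degraded.

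Section 2 introduces the model, and Section 3 derives the bounds. Section 4 treats the signal, the background and the selection. Sections 5 and 6 give the reach for the benchmarks and for general couplings, and Section 7 concludes. The signal spectra are derived in Appendix A.

## 2 The Type-I 2HDM

### 2.1 Scalar Sector

We use the $CP$-conserving potential with softly broken $\mathbb Z_2$ symmetry, in the conventions of Ref. [1], with $M_H=125$ GeV and $v=246.2$ GeV. Define

$$s=\sin(\beta-\alpha),\quad c=\cos(\beta-\alpha)>0,\quad t=\cot\beta,\quad \mu^2=\frac{m_{12}^2}{\sin\beta\cos\beta},\quad \Sigma=M_H^2+2M_h^2 .$$

The Yukawa modifiers of $h$ and $H$ are

$$\xi_h=s+ct,\qquad \xi_H=c-st,\qquad \xi_h^2+\xi_H^2=1+t^2. \tag{2.1}$$

With $r=-\sin2\alpha/\sin2\beta=-\xi_h\xi_H/t$, the standard tree-level relations [3, 9] read

$$\lambda_1v^2t^2=M_H^2\xi_h^2+M_h^2\xi_H^2-\mu^2, \tag{2.2}$$

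$$\lambda_3v^2=2M_{H^\pm}^2-\mu^2-r\,(M_H^2-M_h^2), \tag{2.3}$$

$$v\,g_{Hhh}=cD,\qquad D\equiv\mu^2-r\,(\Sigma-3\mu^2), \tag{2.4}$$

$$v\,g_{hH^+H^-}=(2M_{H^\pm}^2-M_h^2)\,s+(M_h^2-\mu^2)\,(2s+ct-c/t). \tag{2.5}$$

Here $V\supset\frac12g_{Hhh}Hh^2+g_{hH^+H^-}hH^+H^-$. Following Ref. [1], we take $A$ and $H^\pm$ to be nearly degenerate and denote their mass by $M$.

### 2.2 Decays of the Light Scalar

The coupling of $h$ to $W$ and $Z$ pairs scales with $s$, and its coupling to fermions scales with $\xi_h$. Its branching ratios are therefore governed by

$$\rho=\xi_h/s .$$

The diphoton width is [10]

$$\Gamma_{\gamma\gamma}=\frac{\alpha_{\rm em}^2M_h^3}{256\pi^3v^2}|\mathcal A|^2,\qquad \mathcal A=sA_1+\xi_hF+\frac{v\,g_{hH^+H^-}}{2M^2}A_0 . \tag{2.6}$$

For $M_h=30$–70 GeV and $M\ge330$ GeV, the $W$, fermion and charged-scalar loop functions satisfy

$$-A_1\ge7+\frac{11M_h^2}{30M_W^2},\qquad |{\rm Re}\,F|\le1.8,\qquad 0<A_0\le0.34 .$$

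The width into fermions and gluons is $\xi_h^2\Gamma_0$, where $\Gamma_0$ refers to a SM Higgs boson of mass $M_h$. In this mass range the standard QCD-corrected widths [10] give

$$\Gamma_0\le\bar\Gamma_0\equiv(0.25+0.0225\,M_h/{\rm GeV})\ {\rm MeV},$$

of which at least 83% is $b\bar b$. Decays through off-shell weak bosons scale with $s^2$, like the dominant term of $\Gamma_{\gamma\gamma}$. We allow $0.5\,\Gamma_{\gamma\gamma}$ for them. They matter most at 70 GeV, where $\Gamma_{WW}/\Gamma_{\gamma\gamma}\simeq0.2$ [4]. With $R=\Gamma_{\gamma\gamma}/(\xi_h^2\Gamma_0)$, the branching ratios obey

$$\mathcal B_{\gamma\gamma}\ge\frac{R}{1+1.5R},\qquad \mathcal B_{bb}\ge0.83\,(1-1.5\,\mathcal B_{\gamma\gamma}). \tag{2.7}$$

## 3 Constraints

### Theoretical Constraints

- Boundedness from below requires $\lambda_1>0$.
- Perturbativity, as imposed in Ref. [1], requires $\lambda_3<4\pi$.
- Unitarity, $|a_0|<1/2$, requires $\lambda_1<8\pi/3$, because the largest scattering eigenvalue is at least $3\lambda_1$ [11].
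- We also require the vacuum to be the global minimum, a condition not listed in Ref. [1]. Reversing the sign of $v_1$ changes the potential by $2m_{12}^2v_1v_2$, so this implies $\mu^2\ge0$ (see also Ref. [12]).

### Experimental Constraints

We take $\tan\beta\ge8$, the region that Ref. [1] finds viable for all heavy masses. We also take $|s|\le0.3$, which keeps the $HVV$ coupling within about 5% of its SM value.

The exotic width is $\Gamma(H\to hh)=c^2D^2\beta_h/(32\pi v^2M_H)$, with $\beta_h=(1-4M_h^2/M_H^2)^{1/2}$. Since $\xi_H^2\le1+t^2$, the SM decay modes have a total width of at most 4.17 MeV. The 12% limit then gives $\Gamma(H\to hh)\le0.569$ MeV. We write the constraint as $|D|\le\Delta$ and consider two cases:

- **Case (a):** $30\le M_h\le60$ GeV, with any allowed exotic width. Here $\Delta=690\ {\rm GeV}^2/\sqrt{\beta_h}$.
- **Case (b):** $30\le M_h\le70$ GeV and $\Delta=0$. This contains the line $g_{Hhh}=0$ on which Ref. [1] maps the allowed $M_A$–$\tan\beta$ region.

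### Bound on the Yukawa Coupling

In both cases these constraints imply

$$s<0,\qquad \frac{s^2}{c^2}<0.042,\qquad |\rho|<\rho_+\equiv\frac{1.042\,M_h^2+\Delta}{0.956\,M_H^2+\Delta}. \tag{3.1}$$

The derivation has three steps.

*Sign of $s$.* Since $|\xi_h|\le0.425$, Eq. (2.2) and $\lambda_1>0$ give

$$\mu^2<M_H^2\xi_h^2+M_h^2\xi_H^2\le0.181M_H^2+0.835M_h^2<\Sigma/3 . \tag{3.2}$$

By Eq. (2.4), $r=(\mu^2-D)/(\Sigma-3\mu^2)$. This increases with $\mu^2$ because $3D<\Sigma$. Hence $\mu^2\ge0$ gives $r\ge-\Delta/\Sigma>-0.06$. As $\xi_H>0.9$, we have $\xi_h=-rt/\xi_H<ct$, so $s<0$ and $\rho<1$. Equation (2.1) can now be written as

$$t=-\frac{s(1-\rho)}{c},\qquad \xi_H=\frac{1-\rho s^2}{c},\qquad r=\frac{\rho(1-\rho s^2)}{1-\rho}. \tag{3.3}$$

*Negative $\rho$.* Here $|\rho|/(1+|\rho|)\le|r|\le\Delta/\Sigma$. This is impossible in case (b), and in case (a) it gives $|\rho|<0.061<\rho_+$. Also $s^2/c^2<t^2$, so Eq. (3.1) holds.

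*Non-negative $\rho$.* Insert the first inequality of Eq. (3.2) into $D=\mu^2(1+3r)-r\Sigma$ and use Eq. (3.3):

$$(1-\rho)D<-M_H^2\rho\left[1-2\rho(1+\rho)s^2+3\rho^3s^4\right]+\frac{M_h^2}{c^2}(1-\rho s^2)\left[1+\rho s^2-5\rho^2s^2+3\rho^3s^4\right].$$

The last bracket is at most $1+\rho s^2$. With $D\ge-\Delta$, we obtain

$$M_H^2\,\rho\left[1-2\rho(1+\rho)s^2\right]<\frac{M_h^2}{c^2}+(1-\rho)\Delta . \tag{3.4}$$

For $s^2\le0.09$ the right side is below $0.345M_H^2$ in both cases. The left side is at least $M_H^2[\rho-0.18\rho^2(1+\rho)]$. This function increases on $[0,1]$ and equals $0.352M_H^2$ at $\rho=0.39$, so $\rho<0.39$. It follows that $s^2/c^2=t^2/(1-\rho)^2<0.042$ and $2\rho(1+\rho)s^2<0.044$. Substituting these into Eq. (3.4) proves Eq. (3.1).

The bound is nearly saturated. For $t\to0$ and $D=-\Delta$ one finds $\rho\to(M_h^2+\Delta)/(M_H^2+\Delta)$, which is within 9% of $\rho_+$.

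### Upper Limit on the Heavy Masses

We have shown that $\mu^2<\Sigma/3$ and $r<0.39/0.61<0.64$. Equation (2.3) with $\lambda_3<4\pi$ then gives

$$M<625\ {\rm GeV}. \tag{3.5}$$

The existence of such a limit is the familiar non-decoupling of the inverted scenario.

### Lower Bound on the Diphoton Branching Ratio

It remains to limit the charged Higgs loop, which can cancel part of the $W$ loop. Equations (3.3) and (2.2) give

$$\frac{2s+ct-c/t}{s}=1+\rho+\frac{1-\rho}{t^2}>0,$$

$$M_h^2-\mu^2=\lambda_1v^2t^2-(M_H^2-M_h^2)\xi_h^2-M_h^2t^2\le\lambda_1v^2t^2 .$$

Since $\rho>-0.061$, Eq. (2.5) yields $v\,g_{hH^+H^-}/s\le2M^2+1.08\,\lambda_1v^2$. Using $\lambda_1<8\pi/3$ in Eq. (2.6), we find $-{\rm Re}\,\mathcal A/s\ge a-1.8|\rho|$, where

$$a=7+\frac{11M_h^2}{30M_W^2}-0.34\left[1+\left(\frac{524\ {\rm GeV}}{M}\right)^2\right].$$

Therefore

$$R\ge\kappa\left(\frac{a}{|\rho|}-1.8\right)^2\ge\kappa\left(\frac{a}{\rho_+}-1.8\right)^2,\qquad \kappa=\frac{\alpha_{\rm em}^2M_h^3}{256\pi^3v^2\bar\Gamma_0}. \tag{3.6}$$

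Table 1 gives the resulting bounds, which hold for all $\tan\beta\ge8$. At $M=330$ GeV they are at most 20% lower, and the smallest is 0.45%.

**Table 1.** Lower bounds on $\mathcal B_{\gamma\gamma}$ at $M=625$ GeV.

| $M_h$ (GeV) | 30 | 40 | 50 | 60 | 70 |
|---|---|---|---|---|---|
| $10^6\kappa$ | 3.23 | 6.16 | 10.06 | 14.94 | 20.80 |
| $a$ | 6.47 | 6.51 | 6.56 | 6.63 | 6.70 |
| (a) $\Delta$ (GeV$^2$) | 737 | 787 | 891 | 1304 | – |
| (a) $\rho_+$ | 0.107 | 0.156 | 0.221 | 0.311 | – |
| (a) minimum $\mathcal B_{\gamma\gamma}$ (%) | 1.09 | 0.96 | 0.77 | 0.56 | – |
| (b) $\rho_+$ | 0.063 | 0.112 | 0.174 | 0.251 | 0.342 |
| (b) minimum $\mathcal B_{\gamma\gamma}$ (%) | 3.1 | 1.9 | 1.26 | 0.89 | 0.65 |

## 4 Phenomenology of a Boosted Diphoton

### 4.1 Benchmarks

We keep the three sets of couplings of Ref. [1] and vary $M$. All have $\tan\beta=10$. For bp30, $M_h=30$ GeV and $s=-0.107$, so $\rho=0.0708$. For bp50 and bp70, $M_h=50$ and 70 GeV and $s=-0.115$, so $\rho=0.1362$.

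The first inequality of Eq. (3.6) and the limit (3.5) apply directly to all three. At $M=625$ GeV we obtain

$$\mathcal B_{\gamma\gamma}\gtrsim2.5\%,\quad2.1\%,\quad4.36\%$$

for bp30, bp50 and bp70. The diphoton mode was neglected in Ref. [1].

### 4.2 Signal Characterization

The signal is

$$pp\to hX\to h\,(hV)\to(\gamma\gamma)(b\bar b)\,V,\qquad (X,V)=(A,Z),\ (H^\pm,W^\pm).$$

Either scalar may decay to photons. The photons provide the trigger, so all decays of $V$ contribute. We omit $AH^\pm$ and $H^+H^-$ production, which would add to the signal.

Write $d\sigma=\Phi(\hat s)\,\hat\sigma\,d\hat s/\hat s$, where $\Phi$ is the parton luminosity. Pair production of scalars is $P$-wave, so $\hat\sigma\propto|\vec p\,|^3/\hat s^{5/2}$. At 14 TeV, Ref. [1] gives $\sigma(AH^\pm)=5.26$ and 3.09 fb for thresholds of 705 and 805 GeV. This is a fall with the power 4.01, corresponding to $\Phi\propto1/\hat s$. We adopt this form for the TeV range probed here.

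Neglecting $M_h$ and $M_V$, and setting $u=M^2/\hat s$, we have $d\sigma(hH^\pm)\propto c^2M^{-4}u(1-u)^3du$. The equal-mass process has the same normalization, with $(1-u)^{3/2}$ and without $c^2$. The two integrals are $1/20$ and $4/35$, so

$$\sigma(hH^\pm)=\frac{7c^2}{16}\left(\frac{805\ {\rm GeV}}{M}\right)^4\times3.09\ {\rm fb}. \tag{4.1}$$

As a check, take $M=405$ GeV and $M_h=70$ GeV, where the exact phase space supplies a factor 0.84. Equation (4.1) gives 17.4 fb, compared with 16.46 fb in Ref. [1].

That reference finds $\sigma(hA)/\sigma(hH^\pm)=0.56$–0.59 for $M_A=250$–400 GeV, and we take 0.5. At $M=625$ GeV the sum of the two modes is then $c^2\times5.58$ fb.

The competing decays $X\to HV$ and $X\to t\bar t,\,tb$ have relative rates of at most $s^2/c^2$ and about $6m_t^2t^2/M^2$. Equation (3.1) thus gives $c^2\,{\rm BR}(X\to hV)\ge0.91$.

Let $G_1(p)$ and $G_2(p)$ be the probabilities that the prompt scalar and the scalar from $X$, respectively, have $p_T>p$. With $T=p^2/M^2$ and $x=2p/M\ge1$, Appendix A gives

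$$G_1=1-60T^2\left[(1+T)(1+7T+8T^2)\ln\!\left(1+\frac1T\right)-\frac{19}{6}-11T-8T^2\right], \tag{4.2}$$

$$G_2=\frac{48}{35x^4}-\frac{64}{49x^6}+\frac{512}{1323x^8}. \tag{4.3}$$

**Table 2.** The two probabilities at $M=625$ GeV.

| $p$ (GeV) | 320 | 400 | 533 | 667 |
|---|---|---|---|---|
| $G_1$ | 0.529 | 0.388 | 0.227 | 0.134 |
| $G_2$ | 0.435 | 0.268 | 0.114 | 0.053 |

### 4.3 Background Processes

The main background is $\gamma\gamma+$jet, from $q\bar q\to\gamma\gamma g$ and $qg\to\gamma\gamma q$. Consider a pair of mass $m\ll p_T$ whose photons carry momentum fractions $z$ and $1-z$. At leading order in the couplings and in the opening angle,

$$\frac{d\sigma_{\gamma\gamma}}{dp_T\,d\eta\,dm\,dz}\le\frac{4\alpha_{\rm em}}{9\pi}\,\frac{m}{p_T^2}\left[\frac{1}{z(1-z)}-1\right]^2\frac{d\sigma_\gamma}{dp_T\,d\eta}, \tag{4.4}$$

where $\sigma_\gamma$ is the single-photon cross-section. This holds for any parton distributions.

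To derive it, let $p$ and $p'$ be the momenta on the quark line and $k_i$ the boson momenta. Set $x_i=p\cdot k_i$ and $y_i=p'\cdot k_i$. With only one gluon the amplitudes are those of QED [13]. Up to a common factor,

$$|\mathcal M_\gamma|^2=2\,\frac{x_\gamma^2+y_\gamma^2}{x_\gamma y_\gamma},\qquad |\mathcal M_{\gamma\gamma}|^2=2e^2Q_q^2\,(p\cdot p')\,\frac{\sum_{i=1}^3x_iy_i(x_i^2+y_i^2)}{\prod_{i=1}^3x_iy_i}.$$

There is no singularity when the photons become parallel. We may therefore set $k_1=zk_\gamma$ and $k_2=(1-z)k_\gamma$, and two-body kinematics gives $(x_3,y_3)=(y_\gamma,x_\gamma)$. Using $1+z^4+(1-z)^4=2[1-z(1-z)]^2$,

$$\frac{|\mathcal M_{\gamma\gamma}|^2}{|\mathcal M_\gamma|^2}=2e^2Q_q^2\,\mathcal W\left[\frac1{z(1-z)}-1\right]^2,\qquad \mathcal W=\frac{p\cdot p'}{x_\gamma y_\gamma}.$$

For annihilation, $\mathcal W=2/p_T^2$. For Compton scattering, $\mathcal W=(2/p_T^2)(\hat t/\hat s)^2\le2/p_T^2$, where $\hat t=(p-p')^2$. The additional phase space is $dm^2dz/(32\pi^2)$, including the factor for identical photons. With $Q_q^2\le4/9$, Eq. (4.4) holds for each subprocess and hence for their sum. The integral of the squared bracket over $0.2<z<0.8$ is 8.1.

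We normalize Eq. (4.4) to data. ATLAS selected 3,652,433 events containing an isolated photon with $p_T>250$ GeV in 139 fb$^{-1}$ at 13 TeV [14]. We multiply this by $3000/139$, and by $(14/13)^3\simeq1.25$ to allow for the higher energy, which gives $9.85\times10^7$ events. We distribute them as $p_T^{-5}$, which is harder than the measured spectrum.

We include an identification efficiency of 0.9 for the second photon. We then double the result to allow for misidentified jets. This corresponds to a purity of 50%, the lowest that ATLAS finds for boosted pairs of much softer photons [15]. The number of pairs with $p_T>p$ in a mass window of width $\delta m$ is then at most

$$9.85\times10^7\cdot\frac{4\alpha_{\rm em}}{9\pi}\cdot8.1\cdot1.8\cdot\frac{2\,(250\ {\rm GeV})^4}{3p^6}\,m\,\delta m=3.60\left(\frac{320\ {\rm GeV}}{p}\right)^6\frac{m\,\delta m}{{\rm GeV}^2}. \tag{4.5}$$

We neglect the higher-order processes $gg\to\gamma\gamma g$, $t\bar t\gamma\gamma$ and $V\gamma\gamma$. We also take no credit for the suppression $(\hat t/\hat s)^2$ in the dominant Compton channel.

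### 4.4 Event Selection Criteria

- **Boosted diphoton ($\mathcal C_0$).** We require two isolated photons with $|\eta|<2.37$ and $0.2<z<0.8$. The pair must have $320\ {\rm GeV}<p_T<p_{\max}$, where $p_{\max}=\min(40M_h/3,\ 667\ {\rm GeV})$.
- **Mass window ($\mathcal C_1$).** We require $|m_{\gamma\gamma}-M_h|<1.4\,\sigma_m$. The resolution $\sigma_m$ rises linearly from 0.2 GeV at a mass of 10 GeV to 1.2 GeV at 80 GeV [15].
- **Double-$b$ fat-jet ($\mathcal C_2$).** We require one tagged jet of radius 0.8 with $p_T>100$ GeV.

Events are divided into two bins at $p_T=400$ GeV. The leading photon has $p_T\ge160$ GeV, above the trigger threshold of Ref. [14].

The upper cut removes the tail in which our form of $\Phi$ is least reliable. It also ensures $\Delta R_{\gamma\gamma}\gtrsim0.15$. At this separation each photon can be subtracted from the isolation sum of the other, as in Ref. [16].

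Unlike Ref. [1], we do not require $\Delta R_{bb}>0.3$. CMS has applied a double-$b$ tagger to scalars of 25–100 GeV at larger boosts than ours [17].

**Table 3.** Assumed signal efficiency factors. Their product is $\epsilon=0.168$.

| Factor | Value | Basis |
|---|---|---|
| Finite $M_h$ and $M_V$ | 0.90 | Appendix A |
| Rapidity acceptance and calorimeter gaps | 0.80 | Assumed |
| Photon identification and isolation | $0.9^2\times0.8$ | Ref. [15] |
| Mass window | 0.80 | 0.84 for a Gaussian |
| Both $b$ quarks in one jet | 0.60 | See below |
| Double-$b$ tag | 0.75 | Ref. [1] |

A scalar has $\Delta R_{bb}<0.8$ with probability $[1-(2.5M_h/p_T)^2]^{1/2}$. Averaging this over the decay of an $X$ at rest gives $E(k)-(1-k^2)K(k)$, where $E$ and $K$ are complete elliptic integrals and $1-k^2=(5M_h/M)^2$. At $M=625$ GeV this estimate is 0.60 for $M_h=70$ GeV and 0.77 for 50 GeV. We use 0.60 throughout.

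For the background we assume that a fraction $f=1\%$ of events passes $\mathcal C_2$. In $Z+$jet events, about 0.6% of fat-jets with $p_T>200$ GeV contain two $b$-subjets [18]. A 75% tag would accept about 0.5%, and we double this to allow for mistags and additional jets. We use neither the jet mass nor the boson $V$, both of which could reject further background.

At $M=625$ GeV and 3000 fb$^{-1}$, the signal normalization is $5.58\times3000\times0.91\times0.6\times\epsilon\simeq1530$, where 0.6 is the acceptance of the cut on $z$. The yields in the two bins are

$$N_S^{(i)}=1530\,\mathcal B_{\gamma\gamma}\mathcal B_{bb}\,\delta G_i,\qquad N_B^{(1,2)}=(2.65,\ 0.943)\,f\,\frac{M_h\,\delta m}{{\rm GeV}^2}, \tag{4.6}$$

with $\delta m=2.8\,\sigma_m$. Here $\delta G_i$ is the decrease of $G_1+G_2$ across bin $i$. Table 2 gives $\delta G_1=0.308$, and $\delta G_2=0$, 0.315 and 0.468 for $M_h=30$, 40 and $\ge50$ GeV. The background in the second bin is integrated to infinity.

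## 5 Results-I: Benchmark Reach

We use the same local Asimov significance [19] as Ref. [1], summed over bins:

$$Z^2=2\sum_i\left[\left(N_S^{(i)}+N_B^{(i)}\right)\ln\left(1+N_S^{(i)}/N_B^{(i)}\right)-N_S^{(i)}\right]. \tag{5.1}$$

**Table 4.** Yields per bin and significances at $M=625$ GeV with 3000 fb$^{-1}$. The last two columns use degraded inputs.

| Benchmark | $N_S$ | $N_B$ | $Z$ | $Z$ with $10N_B$ | $Z$ with $N_S/2$ and $3N_B$ |
|---|---|---|---|---|---|
| bp30 | 9.4 | 1.08 | **5.4** | 2.6 | 2.2 |
| bp50 | 8.0, 12.1 | 2.87, 1.02 | **7.5** | 3.6 | 3.1 |
| bp70 | 15.9, 24.2 | 5.50, 1.95 | **10.7** | 5.1 | 4.4 |

All three benchmarks exceed $5\sigma$ at the perturbativity limit. They stay above $2\sigma$ if the background is ten times larger, or if it is tripled while the signal is halved.

The signal exceeds the background by a factor of five to nine. In the $1\ell+2J_{bb}$ channel of Ref. [1] this ratio is 0.07 at $M_A=400$ GeV. The diphoton channel therefore does not need percent-level control of the background, which can be measured in the $m_{\gamma\gamma}$ sidebands.

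### 5.1 Discovery and Exclusion Reach

The background does not depend on $M$, and Appendix A shows that the signal spectrum grows at every selected $p_T$ as $M$ decreases. By Eqs. (4.1)–(4.3), the rates in the two bins rise by factors of 2.0 and 1.6 at $M=500$ GeV, and by 4.8 and 2.9 at 330 GeV. The bound on $\mathcal B_{\gamma\gamma}$ falls by at most 5% and 20% at these masses.

We treat $\epsilon$ as constant, since the $p_T$ cut forces a lighter $X$ to be more boosted. To cancel the gain, $\epsilon$ would have to fall by a third at 500 GeV and by more than half at 330 GeV.

Thus 625 GeV is the least favourable mass, and the projected $5\sigma$ reach covers the whole interval from 330 GeV to the perturbativity limit. Table 5 compares this with Ref. [1], whose search covers the lower masses.

**Table 5.** Projected reach in the heavy mass with 3000 fb$^{-1}$.

| $M_h$ (GeV) | $5\sigma$, Ref. [1] | $2\sigma$, Ref. [1] | $5\sigma$, this work |
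|---|---|---|---|
| 30 | 330 GeV | below 560 GeV | 625 GeV |
| 50 | 390 GeV | 480 GeV | 625 GeV |
| 70 | 420 GeV | 560 GeV | 625 GeV |

With 300 fb$^{-1}$, bp70 gives 4.0 signal events over 0.75 background events at 625 GeV, and $Z=3.4$. For this benchmark, the earlier HL-LHC exclusion reach is exceeded with a tenth of the data.

## 6 Results-II: Benchmark-independent Analysis

We now allow any couplings that satisfy the constraints of Section 3. By Eq. (2.7), the product $\mathcal B_{\gamma\gamma}\mathcal B_{bb}$ is at least $0.83\,\mathcal B_{\gamma\gamma}(1-1.5\,\mathcal B_{\gamma\gamma})$. This expression increases for $\mathcal B_{\gamma\gamma}\le10\%$. In that range the bounds of Table 1 therefore give the smallest yields, which are listed in Table 6.

**Table 6.** Smallest projected yields and significances at $M=625$ GeV with 3000 fb$^{-1}$.

| $M_h$ (GeV) | $N_B$ | $N_S$, case (a) | $Z$ | $N_S$, case (b) | $Z$ |
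|---|---|---|---|---|---|
| 30 | 1.08 | 4.2 | 2.9 | 11.6 | 6.3 |
| 40 | 1.87, 0.66 | 3.7, 3.8 | 3.8 | 7.2, 7.4 | 6.3 |
| 50 | 2.87, 1.02 | 3.0, 4.5 | 3.5 | 4.8, 7.3 | 5.1 |
| 60 | 4.08, 1.45 | 2.2, 3.3 | 2.4 | 3.4, 5.2 | 3.5 |
| 70 | 5.50, 1.95 | – | – | 2.5, 3.8 | 2.4 |

For $\mathcal B_{\gamma\gamma}>10\%$, which includes the fermiophobic limit, we drop $\mathcal C_2$. The efficiency becomes 0.373 and $f=1$. At $\mathcal B_{\gamma\gamma}=10\%$ the signal is $341\,\delta G_i$ events, and it grows with $\mathcal B_{\gamma\gamma}$. For $M_h=30$ GeV this means 105 events over a background of 108. For $M_h=70$ GeV the second bin has 160 events over 195. The significance exceeds $8\sigma$ across the mass range.

Together the two selections give $Z>2$ throughout cases (a) and (b), for $\tan\beta\ge8$ and $330\le M\le625$ GeV. At small event counts, exclusion is better described by the stricter statistic $Z_{\rm excl}^2=2\sum[N_S-N_B\ln(1+N_S/N_B)]$. Its lowest value in Table 6 is 2.0.

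The margin is thinner here than for the benchmarks. The weakest point falls to $Z=2$ if the background is 1.6 times our estimate. We make no general claim for $M_h>60$ GeV with an arbitrary $Hhh$ coupling, where $\mathcal B_{\gamma\gamma}$ can be small and the search of Ref. [1] remains necessary. As in that work, the scalar couplings are evaluated at tree level, and loop corrections may be appreciable when $\lambda_3$ approaches $4\pi$.

## 7 Summary and Conclusion

In the inverted Type-I 2HDM at large $\tan\beta$, a stable vacuum and a small $H\to hh$ width limit the ratio of the Yukawa and gauge couplings of $h$ to about $(M_h^2+\Delta)/M_H^2$. The light scalar must then have a diphoton branching ratio of at least about half a percent. The existing benchmarks have 2–4%.

A boosted photon pair with one double-$b$ fat-jet turns this decay into a search with only a few background events. With the efficiencies of Section 4.4, the projected $5\sigma$ reach for those benchmarks rises from 330–420 GeV to the perturbativity limit of 625 GeV. The $2\sigma$ reach, previously at most 560 GeV, attains the same limit even with a tenfold background. With the nominal background it does so for all couplings covered by our bound. A detector-level study should test the two least certain inputs, the tagging rate $f$ and the purity of closely spaced photons.

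## A Transverse Momentum Spectra

**Prompt scalar.** The squared production amplitude is proportional to $p_T^2/\hat s$. With $\Phi\propto1/\hat s$,

$$\frac{d\sigma}{dp_T^2\,d\Delta y}\propto\frac{p_T^2}{\hat s^4},\qquad \hat s=M^2\left(\zeta+\sqrt{\zeta^2-1}\,\cosh\Delta y\right),\qquad \zeta=1+\frac{2p_T^2}{M^2},$$

where $\Delta y$ is the rapidity difference between $h$ and $X$. By Heine's formula, the integral over $\Delta y$ is proportional to the Legendre function

$$Q_3(\zeta)=\frac{5\zeta^3-3\zeta}{4}\ln\frac{\zeta+1}{\zeta-1}-\frac52\zeta^2+\frac23 .$$

The normalized density is $60(\zeta-1)Q_3(\zeta)\,d\zeta$, and integration by parts gives Eq. (4.2).

At fixed $p_T$ and $\Delta y$, $\hat s$ increases with $M$, so the absolute spectrum decreases with $M$. Keeping $M_h$ raises $\hat s$ by at most a factor $1+M_h^2/(2p_T^2)$. This lowers the rate by at most 9% in our bins. We apply the factor 0.90 of Table 3 to both scalars.

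**Scalar from the decay.** In the partonic frame, $w=2E/M$ is uniform on $[\sqrt u,1/\sqrt u]$. The joint density of $u$ and $w$ is therefore $20u^{3/2}(1-u)^2$. The angle $\chi$ between the two light scalars satisfies

$$1-\cos\chi=\frac{2(1-\sqrt u/w)}{1-u}.$$

The prompt scalar has the polar distribution $\frac12[1-P_2(\cos\theta)]$. Averaging over the decay azimuth gives $\frac12[1-P_2(\cos\chi)P_2(\cos\theta)]$ for the second scalar. For $w\ge1$, integration over $0<u<w^{-2}$ gives

$$\frac{dP}{dw\,d\cos\theta}=\frac12\left[\frac{8}{w^5}-\frac{80}{7w^7}+\frac{40}{9w^9}-\left(\frac{8}{w^5}-\frac{120}{7w^7}+\frac{550}{63w^9}\right)P_2(\cos\theta)\right].$$

We integrate this over $w\sin\theta>x\ge1$. The angular averages needed are $\langle\sin^n\theta\rangle=\frac{8}{15},\frac{16}{35},\frac{128}{315}$ for $n=4,6,8$, and $\langle P_2\sin^n\theta\rangle=-\frac{n}{2(n+3)}\langle\sin^n\theta\rangle$. The result is Eq. (4.3).

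The absolute spectrum is proportional to

$$p_T^{-5}\left(\frac{192}{35}-\frac{384}{49}\,y+\frac{4096}{1323}\,y^2\right),\qquad y=\frac{M^2}{4p_T^2}\le1 .$$

The bracket decreases on $0\le y\le1$, so this spectrum also decreases with $M$.
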